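# Finite Polychromatic Partitions and a Sharp Kingman Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite polychromatic partition structure records the blocks, and the colors within each block, seen in uniform samples from a population of $n$ elements of $q$ colors.

Dello Schiavo and Quattrocchi proved that the structures consistent for all $n$ are the mixtures of polychromatic paintboxes. We drop infinite consistency and determine how far, in total variation, a sample of size $m$ can be from all such mixtures.

The optimal error has order $\min\{1,m^2/n\}$ for $q\ge2$, but only $\min\{1,m^{3/2}/n\}$ for $q=1$. Thus Kingman's original representation persists beyond the birthday threshold, up to $m\approx n^{2/3}$. For every $q$, as $m\to\infty$, we also find the sharp constant below the threshold and the limit in the critical window.

## 1. Introduction

Kingman's theorem and its polychromatic extension describe samples from infinite populations. For a finite population the representation fails in general. This paper identifies the best approximate representation that remains true.

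### 1.1. Polychromatic partitions and Kingman's representation

*Partitions and sampling.* Set $\mathbb N^q_*:=\mathbb N_0^q\setminus\{\mathbf 0\}$. A *$q$-chromatic partition of $n$* is a finite multiset $A$ of vectors $\mathbf a_i\in\mathbb N^q_*$ whose sizes $k_i:=|\mathbf a_i|$ sum to $n$. The entry $a_{i,c}$ counts the elements of color $c$ in the $i$-th block. We write $\mathcal A_n$ for the set of these partitions. If $A$ has law $\mathrm P_n$, then $\sigma_{m,n}\mathrm P_n$ is the law of the partition induced on $m$ elements drawn uniformly without replacement.

*Paintboxes.* Let $\mathbf x=(\mathbf x_i)_{i\ge0}$ be vectors in $[0,1]^q$ with $\sum_i|\mathbf x_i|=1$. Make $m$ independent draws, each landing in box $i$ with color $c$ with probability $x_{i,c}$. Draws in the same box $i\ge1$ form a block, and draws in box $0$ (the *dust*) are singletons. Call the resulting law $\psi_m(\mathbf x)$. Up to reordering the boxes $i\geq 1$, such sequences form the polychromatic Kingman simplex $\nabla^{(q)}_0$.

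The main theorem of Dello Schiavo and Quattrocchi [2, Thm. 1], due to Kingman [11] for $q=1$, is the following. If $\mathrm P_m=\sigma_{m,n}\mathrm P_n$ for *all* $m\le n<\infty$, then there is a unique probability $\mu$ on $\nabla_0^{(q)}$ with $\mathrm P_m=\int\psi_m\,d\mu$ for every $m$.

### 1.2. Finite partition structures

Suppose now that the consistent sequence stops at $n$, so that it is determined by an arbitrary law $\mathrm P_n$. Let $\mathcal K_m$ be the set of all mixtures $\int\psi_m\,d\mu$, let $d$ be the total variation distance, and define
$$
\delta_q(m,n):=\max_{\mathrm P_n}\ \min_{\mathrm Q\in\mathcal K_m} d(\sigma_{m,n}\mathrm P_n,\mathrm Q).
$$
Comparing sampling with and without replacement gives [2, §5.2.5]
$$
\delta_q(m,n)\le 1-\frac{n(n-1)\cdots(n-m+1)}{n^m}\le\frac{m^2}{2n}.\tag{1.1}
$$
To our knowledge, this is the best previous bound for arbitrary populations, even when $q=1$.

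### 1.3. Main results

*Representation.* Let $\mathbf u_i:=\mathbf a_i/k_i$, and measure the mixing of colors within blocks by
$$
H(A):=\sum_i\frac{k_i}{n}\Big(1-\sum_c u_{i,c}^2\Big)\ \le\ 1-\frac1q .
$$

**Theorem 1** (Finite Kingman representation). *For every $q$ there is a constant $C_q$ such that, for all $1\le m\le n$ and every law $\mathrm P_n$ on $\mathcal A_n$, some probability $\mu$ on $\nabla_0^{(q)}$ satisfies*
$$
d\Big(\sigma_{m,n}\mathrm P_n,\int\psi_m\,d\mu\Big)\le \mathrm E_{\mathrm P_n}[H]\,\frac{\binom m2}{n-m+1}+C_q\,\frac{m^{3/2}}{n}.
$$

The first term vanishes for $q=1$, and also for Strahov's multipartitions [18], whose blocks are monochromatic. Letting $n\to\infty$ recovers the representation of [2] (Remark 4.1).

*Optimality.* The order of the error is determined for all sample sizes.

**Theorem 2** (Optimal rates). *There are absolute constants $c_0,C_0>0$ such that*
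$$
\begin{aligned}
c_0\min\{1,m^{3/2}/n\}&\le\delta_1(m,n)\le C_0\min\{1,m^{3/2}/n\}, && 3\le m\le n,\\
c_0\min\{1,m^{2}/n\}&\le\delta_q(m,n)\le C_0\min\{1,m^{2}/n\}, && 2\le m\le n,\ q\ge2 .
\end{aligned}
$$

For the excluded values of $m$ the error is zero.

*Asymptotics.* Let $v\colon[0,\infty)\to[0,\infty)$ be the piecewise linear function with $v(j)=j(j-1)$ for $j\in\mathbb N_0$. It is convex and $v(\kappa)\le\kappa^2$. Set
$$
F_1(\tau):=\sup_{\kappa>0}d\big(\mathrm{Poi}(\tau v(\kappa)),\mathrm{Poi}(\tau\kappa^2)\big).
$$

For a symmetric non-negative $q\times q$ matrix $M$, let $\Pi(M)$ be the law of the following random partition. All its blocks have size two, and the numbers of blocks of types $2\mathbf e_c$ and $\mathbf e_c+\mathbf e_{c'}$, $c<c'$, are independent Poisson variables with means $M_{cc}$ and $2M_{cc'}$.

Let $\mathcal M$ be the convex hull of the matrices $(\mathbf a\mathbf a^\top-\operatorname{diag}\mathbf a)/|\mathbf a|$, $\mathbf a\in\mathbb N^q_*$. Let $\mathcal C$ be the closed cone of *completely positive* matrices, that is, of finite sums of matrices $\mathbf y\mathbf y^\top$ with $\mathbf y\in[0,\infty)^q$. For $q\ge2$ set
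$$
F_q(t):=\sup_{M\in\mathcal M}\ \inf_{\zeta}\ d\Big(\Pi(tM),\int\Pi(\Gamma)\,d\zeta(\Gamma)\Big),
$$
where $\zeta$ ranges over the probabilities on $\mathcal C$.

**Theorem 3** (Sharp asymptotics). *Fix $q$, and let $m\to\infty$ with $n\ge m$.*

*(i) If $q=1$ and $m^3/(6n^2)\to\tau\in[0,\infty]$, then*
$$
\delta_1\sim\frac{m^{3/2}}{\sqrt{12e}\;n}\quad(\tau=0),\qquad \delta_1\to F_1(\tau)\quad(0<\tau<\infty),\qquad\delta_1\to1\quad(\tau=\infty).
$$

*(ii) If $q\ge2$ and $m^2/(2n)\to t\in[0,\infty]$, then*
$$
\delta_q\sim\Big(1-\frac1q\Big)\frac{m^2}{2n}\quad(t=0),\qquad \delta_q\to F_q(t)\quad(0<t<\infty),\qquad\delta_q\to1\quad(t=\infty).
$$

We do not identify the optimizers in the definition of $F_q$, nor the best constants for bounded $m$.

*Monochromatic case.* The two exponents come from two different obstructions. When $q=1$, a paintbox can always reproduce the frequency of pairs. The first constraint is the inequality $\sum x_i^3\ge(\sum x_i^2)^2$, which concerns triples. When $q\geq2$, complete positivity already constrains the pairs.

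The empirical paintbox used in (1.1) does not achieve the rate for $q=1$: if all blocks have size two, it doubles the expected number of pairs. We instead use slightly smaller boxes, and slightly more of them.

*Related work.* Finite de Finetti theorems for sequences go back to Freedman [5], Stam [17] and Diaconis–Freedman [3]; see [6, 7, 8] for recent developments. Their improvements on the rate $m^2/n$ depend on the size of the alphabet, or on an analogue of it. Here this would be the number of blocks, which can have order $n$. For infinite marked or labeled partitions, see also [4, 10].

Matching low moments of unlabeled samples is a standard idea in property testing, where the exponent $2/3$ also occurs [19]. Section 3.2 adapts convolution methods from Poisson approximation [14, 16]. Lemma 5.2 is a version, for events, of a result of Orlitsky, Santhanam, Viswanathan and Zhang on the likelihood of a single quasi-uniform pattern [15].

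## 2. Terminology and notation

### 2.1. Notation

We write $\|\cdot\|$ for the $\ell^1$-norm, so that $d(\mathrm P,\mathrm Q)=\frac12\|\mathrm P-\mathrm Q\|$, and $k^{\underline j}$ for the falling factorial. The numbers of blocks of size $2$, at least $2$, and at least $3$ are $Y_2$, $Y_{\ge2}$ and $Y_{\ge3}$.

*Monotonicity.* By [2, §5.2.2], $\nabla_0^{(q)}$ has a compact metrizable topology making every $\psi_m$ continuous. Hence $\mathcal K_m$ is compact and convex, and in the definition of $\delta_q$ it suffices to take deterministic populations. Subsampling and merging colors both preserve paintboxes. Therefore
$$
\delta_q(m,n)\text{ is non-decreasing in $m$ and $q$, and non-increasing in $n$.}\tag{2.1}
$$

*Convolution.* Finite signed measures on $\bigcup_n\mathcal A_n$ form a commutative Banach algebra under the convolution induced by the union of multisets. Its unit $1$ is the point mass at the empty partition. Let $z_{\mathbf b}$ be the point mass at the single block $\mathbf b$, and set $\Delta_{\mathbf b}:=z_{\mathbf b}-1$.

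We identify a probability $\alpha$ on $\mathbb N_0^q$ with the *one-block law* $1+\sum_{\mathbf b\neq\mathbf 0}\alpha(\mathbf b)\Delta_{\mathbf b}$. The Poisson process of blocks with intensity $\gamma$ has law $\exp\sum_{\mathbf b}\gamma(\mathbf b)\Delta_{\mathbf b}$. The distance between two such laws is at most $\|\gamma-\gamma'\|$.

For a law $\alpha$ on $\mathbb N_0$ and a probability vector $\mathbf u$, we obtain $\alpha^{\mathbf u}$ by coloring an $\alpha$-distributed number of elements independently according to $\mathbf u$.

*Poisson paintboxes.* Let $\pi_{\mathbf y}:=\bigotimes_c\mathrm{Poi}(y_c)$, so that $\pi_y^{\mathbf u}=\pi_{y\mathbf u}$. A *Poisson paintbox* of total intensity $\sum_{i\geq0}|\mathbf y_i|<\infty$ is the law
$$
\exp\Big(\sum_c y_{0,c}\Delta_{\mathbf e_c}\Big)\prod_{i\ge1}\pi_{\mathbf y_i}.
$$
Conditioned on having $r$ elements, it is $\psi_r$ of the normalized sequence. Let $\mathcal Q$ be the set of mixtures of Poisson paintboxes. It is closed under products. It contains $e^{\lambda(\pi_{\mathbf y}-1)}$, which corresponds to a $\mathrm{Poi}(\lambda)$ number of equal boxes.

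### 2.2. Classical estimates

We use the following facts, where $D$ denotes relative entropy.

**(E1)** A sum of independent Bernoulli variables with parameters $b_i$ is within distance $\max_i b_i$ of $\mathrm{Poi}(\sum_i b_i)$ [1].

**(E2)** $D(\mathrm{Bin}(k,p)\,\|\,\mathrm{Poi}(kp))\le p^2/(1-p)$ [13].

**(E3)** By Pinsker's inequality, $2\,d(\prod\alpha_i,\prod\rho_i)^2\le\sum D(\alpha_i\|\rho_i)\le\sum\chi^2(\alpha_i\|\rho_i)$.

**(E4)** Let $G_j(\lambda):=\mathrm P[\mathrm{Poi}(\lambda)\le j]$. For $a\le b$, monotonicity of the likelihood ratio gives $d(\mathrm{Poi}(a),\mathrm{Poi}(b))=\max_j\,(G_j(a)-G_j(b))$.

**(E5)** Throw $m\to\infty$ balls uniformly into $N$ boxes, with $m^3/(6N^2)\to\lambda$. If $0<\lambda<\infty$, then $Y_{\ge3}\Rightarrow\mathrm{Poi}(\lambda)$ and $Y_2/(m^2/2N)\to1$ in probability. If $\lambda=\infty$, then $\mathrm P[Y_{\ge3}=0]\to0$ [12].

## 3. Poissonization

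### 3.1. Samples of random size

Let $\mathrm P^p$ be the law obtained from $\mathrm P_n$ by keeping each element independently with probability $p$. For a deterministic population, $\mathrm P^p=\prod_i\alpha_i$ with $\alpha_i=\bigotimes_c\mathrm{Bin}(a_{i,c},p)$.

**Lemma 3.1.** *Let $\varepsilon:=d(\sigma_{m,n}\mathrm P_n,\mathcal K_m)$ and $X\sim\mathrm{Bin}(n,p)$.*

*(i) $\varepsilon\,\mathrm P[X\ge m]\le d(\mathrm P^p,\mathcal Q)$.*

*(ii) Some mixture $\mathrm Q$ of Poisson paintboxes of total intensity $np$ satisfies $d(\mathrm P^p,\mathrm Q)\le\varepsilon+\mathrm P[X>m]+p$.*

*Proof.* (i) Fix $\mathrm Q\in\mathcal Q$. Subsample $m$ elements when at least $m$ are present, and move to a cemetery state otherwise. Off the cemetery, $\mathrm P^p$ and $\mathrm Q$ become $a\mathrm P_m$ and $b\mathrm Q_m$, where $a=\mathrm P[X\ge m]$, $\mathrm P_m=\sigma_{m,n}\mathrm P_n$ and $\mathrm Q_m\in\mathcal K_m$. If $a\ge b$, then
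$$
d(\mathrm P^p,\mathrm Q)\ge\sum(a\mathrm P_m-b\mathrm Q_m)_+\ge a\,d(\mathrm P_m,\mathrm Q_m).
$$
If $a<b$, use $\sum(b\mathrm Q_m-a\mathrm P_m)_+$ instead.

(ii) A mixing measure with error $\varepsilon$ at size $m$ has error at most $\varepsilon$ at every smaller size. Make $X$ draws from it, and then replace $X$ by a $\mathrm{Poi}(np)$ variable using (E1). ∎

### 3.2. Smoothing

**Lemma 3.2.** *Let $\nu=\prod_i\nu_i$ be a finite product of probabilities, each giving mass at least $\eta>0$ to the empty partition. Set $\lambda_{\mathbf b}:=\sum_i\nu_i(\mathbf b)$, where $\nu_i(\mathbf b)$ is the mass of the single block $\mathbf b$. Then, for all $\mathbf b,\mathbf b'$,*
$$
\|\Delta_{\mathbf b}\nu\|\le\frac{C_\eta}{\sqrt{1+\lambda_{\mathbf b}}},\qquad
\|\Delta_{\mathbf b}\Delta_{\mathbf b'}\nu\|\le\frac{C_\eta}{\sqrt{(1+\lambda_{\mathbf b})(1+\lambda_{\mathbf b'})}} .
$$

*Proof.* Set $w_i:=\eta\nu_i(\mathbf b)$ and $w_i':=\eta\nu_i(\mathbf b')$. Even if $\mathbf b=\mathbf b'$, we have $\nu_i\ge w_i\frac{1+z_{\mathbf b}}2+w_i'\frac{1+z_{\mathbf b'}}2$. Hence $\nu$ is a mixture of laws having a factor $(\frac{1+z_{\mathbf b}}2)^N(\frac{1+z_{\mathbf b'}}2)^{N'}$, where, for $r,s\in[0,1]$,
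$$
\mathrm E\big[r^Ns^{N'}\big]=\prod_i\big(1-w_i(1-r)-w_i'(1-s)\big)\le e^{-\eta\lambda_{\mathbf b}(1-r)-\eta\lambda_{\mathbf b'}(1-s)}.
$$
Integrating over $r$ and $s$ gives
$$
\mathrm E\,\frac1{(N+1)(N'+1)}\le\frac4{(1+\eta\lambda_{\mathbf b})(1+\eta\lambda_{\mathbf b'})}.
$$
Integrating over $r$ at $s=1$ gives the analogous bound for $N$ alone. By unimodality, $\|\Delta_{\mathbf b}(\frac{1+z_{\mathbf b}}2)^N\|=2\binom N{\lfloor N/2\rfloor}2^{-N}\le2/\sqrt{N+1}$. Jensen's inequality concludes the proof. ∎

The next estimate does not deteriorate with the number of blocks.

**Lemma 3.3** (Partial Poissonization). *Let $\rho_i$ be finitely many one-block laws with $\rho_i(\mathbf 0)\ge\eta>0$. Let $\epsilon_i\in[0,1]$ satisfy $\epsilon_i\rho_i(\mathbf b)\le\omega_{\mathbf b}$ for all $i$ and all $\mathbf b\ne\mathbf 0$. Then*
$$
\Big\|\prod_i\rho_i-\prod_i\big(1+(1-\epsilon_i)(\rho_i-1)\big)\,e^{\epsilon_i(\rho_i-1)}\Big\|\le C_\eta\Big(\sum_{\mathbf b}\sqrt{\omega_{\mathbf b}}\Big)^2 .
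$$

*Proof.* For $s\in[0,1]$ consider the probabilities $\nu_i^s:=(1+(1-s\epsilon_i)(\rho_i-1))e^{s\epsilon_i(\rho_i-1)}$. They give mass at least $\eta/e$ to the empty partition and at least $\eta\rho_i(\mathbf b)/e$ to the block $\mathbf b$. Moreover,
$$
\partial_s\nu_i^s=\epsilon_i(1-s\epsilon_i)(\rho_i-1)^2e^{s\epsilon_i(\rho_i-1)}.
$$
Set $\lambda_{\mathbf b}:=\sum_i\rho_i(\mathbf b)$, and note that $1+\sum_{l\ne i}\rho_l(\mathbf b)\ge\lambda_{\mathbf b}$. Applying Lemma 3.2 to each product $\prod_{l\ne i}\nu_l^s$, we obtain
$$
\Big\|\partial_s\prod_i\nu_i^s\Big\|\le C_\eta\sum_{\mathbf b,\mathbf b'}\sum_i\frac{\epsilon_i\rho_i(\mathbf b)\rho_i(\mathbf b')}{\sqrt{\lambda_{\mathbf b}\lambda_{\mathbf b'}}} .
$$
Each numerator is at most $\sqrt{\omega_{\mathbf b}\omega_{\mathbf b'}}\sqrt{\rho_i(\mathbf b)\rho_i(\mathbf b')}$. Apply Cauchy–Schwarz in $i$ and integrate over $s$. ∎

### 3.3. One-block estimates

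Fix $L\ge1$, and let $p$ be sufficiently small in terms of $L$. For $k\ge2$ with $x:=kp\le L$, define
$$
\theta:=\frac{x^2/2}{e^x-1-x},\qquad y:=(k-\theta)p,\qquad \rho:=1+\frac k{k-\theta}(\pi_y-1).\tag{3.1}
$$
A termwise comparison of power series gives $0<1-\theta\le x/3$. Furthermore,
$$
\rho(j)=\frac{xy^{j-1}e^{-y}}{j!}\le\frac{x^j}{j!}\quad(j\ge1),\qquad\rho(0)\ge e^{-y}-p\ge \tfrac12e^{-L}.
$$
Thus $\rho$ is a one-block law. Let $\alpha:=\mathrm{Bin}(k,p)$ and $h:=\alpha/\rho-1$.

**Lemma 3.4.** *(i) With constants depending only on $L$,*
$$
h(0)=O(px^2),\qquad h(3)=-\frac{1+O(x)}{k-1},
$$
$$
\rho(3)h(3)^2=(1+O(x))\frac{kp^3}6,\qquad\sum_{j\ne3}\rho(j)h(j)^2=O(xkp^3).
$$
*In particular, $\chi^2(\alpha\|\rho)=O(kp^3)$.*

*(ii) Fix $\xi>0$. Uniformly in $x\in[\xi,L]$, as $p\to0$,*
$$
\chi^2(\alpha\|\rho)\le(1+o(1))\frac{kp^3}{6},\qquad\sum_j\rho(j)h(j)^4=O_\xi(p^4).
$$

*Proof.* For $j\ge1$ we have
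$$
1+h(j)=e^y(1-p)^{k-j}\prod_{l=1}^{j-1}\frac{k-l}{k-\theta}.\tag{3.2}
$$
For $j\le k$, the logarithm of $e^y(1-p)^{k-j}$ equals $(j-\theta)p+O(px)$. Also, $\frac{k-1}{k-\theta}=1+O(p)$, because $1-\theta=O(kp)$. It follows that
$$
h(1)=O(px),\qquad h(2)=O(p),\qquad h(3)=-\frac1{k-1}+O(p),\qquad h(j)=O(j^2/k)\quad(j\ge1).
$$
Since $\sum_j\rho(j)h(j)=0$, we get $h(0)=O(px^2)$. Assertion (i) and the fourth-moment bound follow from these estimates and the formula for $\rho(j)$.

Now let $x\in[\xi,L]$. For fixed $j\ge1$, expanding (3.2) gives, uniformly in $x$,
$$
\frac{h(j)}p=j-\theta-\frac x2-\frac{(j-1)(j-2\theta)}{2x}+o(1)=-\frac{f(j)}{2x}+\frac{\theta g(j)}x+o(1),
$$
where
$$
f(j):=(j-x)^2-j,\qquad g(j):=e^x\mathbf 1_{j=0}-1+j-x.
$$
The functions $f$ and $g$ are centered under $\pi_x$. By dominated convergence, the last expression for $h(j)/p$ therefore holds at $j=0$ as well. Under $\pi_x$,
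$$
\mathrm Ef^2=2x^2,\qquad\mathrm Efg=x^2,\qquad\mathrm Eg^2=e^x-1-x.
$$
Dominated convergence then gives
$$
p^{-2}\chi^2(\alpha\|\rho)=\tfrac12-\theta+\tfrac\theta2+o(1)=\tfrac{1-\theta}2+o(1)\le\tfrac x6+o(1).\qquad∎
$$

For blocks of size $k=1$ we set $\rho:=\alpha$.

**Corollary 3.5.** *For any finite family of sizes $k_i\le L/p$ and any probability vectors $\mathbf u_i$, we have $d(\prod_i\rho_i^{\mathbf u_i},\mathcal Q)\le C_{q,L}\,p$.*

*Proof.* Apply Lemma 3.3 with $\epsilon_i=\theta_i/k_i$ if $k_i\ge2$, and with $\epsilon_i=1$ if $k_i=1$. We may take $\omega_{\mathbf b}=pL^{|\mathbf b|-1}/|\mathbf b|!$, so that $\sum_{\mathbf b}\sqrt{\omega_{\mathbf b}}\le C_{q,L}\sqrt p$. For $k_i\ge2$ the new factor is
$$
\pi_{y_i\mathbf u_i}\exp\Big(\frac{\theta_i}{k_i-\theta_i}(\pi_{y_i\mathbf u_i}-1)\Big)\in\mathcal Q .
$$
For $k_i=1$ it is pure dust. ∎

## 4. Finite polychromatic Kingman representation

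*Proof of Theorem 1.* By convexity we may assume that the population $A$ is deterministic.

*Step 1: Recoloring.* Give each element of block $i$ a new, independent color with law $\mathbf u_i$. We compare sequential samples from the original and the recolored population, recording both the block and the color of each draw.

Suppose that $r$ draws have been made, with color counts $\mathbf t_i$ in block $i$. In the two models, the next draw is $(i,c)$ with probabilities
$$
\frac{a_{i,c}-t_{i,c}}{n-r}\qquad\text{and}\qquad\frac{(k_i-|\mathbf t_i|)u_{i,c}}{n-r}.
$$
Denote the earlier draws by $(i_l,c_l)$. The distance between the two conditional laws is
$$
\frac1{2(n-r)}\sum_i\big|\mathbf t_i-|\mathbf t_i|\mathbf u_i\big|\le\frac1{n-r}\sum_{l=1}^r(1-u_{i_l,c_l}).
$$
In the original model each draw is uniform on the population, so the right-hand side has expectation $rH(A)/(n-r)$. Coupling the draws one at a time, we see that recoloring changes the law of the sample by at most $H(A)\binom m2/(n-m+1)$.

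*Step 2: Approximation.* Let $p:=m/n$ and $L:=1$. We may assume that $p$ is small, since otherwise the assertion is trivial for large $C_q$. For the recolored population, $\mathrm P^p=\prod_i\mathrm{Bin}(k_i,p)^{\mathbf u_i}$.

Replace the $i$-th factor by $\rho_i^{\mathbf u_i}$ if $k_ip\le1$, and by $\pi_{k_ip\mathbf u_i}$ otherwise. By Lemma 3.4(i) and (E2), each replacement has relative entropy $O(k_ip^3)$. Hence (E3) and Corollary 3.5 give
$$
d(\mathrm P^p,\mathcal Q)\le C\sqrt{np^3}+C_q\,p\le C_q'\,m^{3/2}/n .
$$
The integer mean $m$ is a median of $\mathrm{Bin}(n,p)$ [9], so Lemma 3.1(i) concludes the proof. ∎

**Remark 4.1.** If $(\mathrm P_n)_n$ is consistent for all $n$, then Theorem 1 shows that $\mathrm P_m\in\mathcal K_m$ for each $m$. The sets of measures $\mu$ representing $\mathrm P_m$ are thus non-empty, compact and decreasing in $m$. Any point of their intersection represents the whole sequence.

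## 5. The monochromatic case

In this section $q=1$. We prove Theorem 3(i).

### 5.1. Upper bounds

**Proposition 5.1.** *The upper bounds in Theorem 3(i) hold for $\tau<\infty$.*

*Proof.* Set $p:=(m+m^{2/3})/n$ and $T:=np^3/6$. Then $T\sim m^3/(6n^2)$, $p=o(\sqrt T)$, and $\mathrm P[\mathrm{Bin}(n,p)\ge m]\to1$. Fix any sequence of populations. By Lemma 3.1(i), it suffices to show that
$$
d\Big(\prod_i\alpha_i,\mathcal Q\Big)\le\begin{cases}(1+o(1))\sqrt{T/(2e)}&\text{if }\tau=0,\\ F_1(\tau)+o(1)&\text{if }\tau>0.\end{cases}\tag{5.1}
$$
We pass to subsequences freely. Since $\mathcal Q$ is closed under products, we may discard a group of factors at the cost of its distance from $\mathcal Q$.

*Step 1: Reductions.* Fix $L>1$ and write $x_i:=k_ip$. At most $np/L$ blocks have $x_i>L$. By (E2) and (E3), discarding them costs $O(\sqrt{T/L})$ with an absolute constant. We discard them and let $L\to\infty$ at the very end. For the remaining blocks set
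$$
\Lambda:=\sum_i\rho_i(3).
$$
We may assume that either $\Lambda\to\infty$ or $\Lambda$ is bounded.

Fix a small $\xi>0$. Call a block with $k_i\ge2$ *small* if $x_i\le\xi$, and *medium* otherwise. Below, the constants in $O(\xi)$ and $O(\sqrt{\xi T})$ may depend on $L$, and on $\sup\Lambda$ if it is finite, but not on $\xi$. We let $\xi\to0$ after $m\to\infty$.

For small blocks define
$$
\beta_i:=\rho_i(3)-\alpha_i(3),\qquad\tilde\alpha_i:=\rho_i-\beta_i\Delta_3 .
$$
Lemma 3.4(i) gives $0\le\beta_i\le\rho_i(3)$, $\beta_i=O(k_i^2p^3)$, and
$$
\chi^2(\alpha_i\|\tilde\alpha_i)=O(\xi k_ip^3),\qquad \frac{\beta_i^2}{\rho_i(3)}\le\chi^2(\tilde\alpha_i\|\rho_i)\le(1+O(\xi))\frac{k_ip^3}6 .\tag{5.2}
$$
For all other blocks set $\tilde\alpha_i:=\alpha_i$. By (E3) and Corollary 3.5,
$$
d\Big(\prod\alpha_i,\prod\tilde\alpha_i\Big)=O(\sqrt{\xi T}),\qquad d\Big(\prod\rho_i,\mathcal Q\Big)=o(\sqrt T).\tag{5.3}
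$$

*Step 2: Gaussian regime.* Suppose that $\Lambda\to\infty$. Set $k_*:=\Lambda^{1/4}T^{-1/2}\to\infty$, and let $J$ be the set of small blocks with $k_i\le k_*$. Then
$$
\sum_{i\in J}\rho_i(3)\le k_*^2T=\sqrt\Lambda,\qquad\sum_{i\in J}\beta_i=O(k_*T)=O(\Lambda^{1/4}\sqrt T).
$$
Outside $J$, the sizes of non-singleton blocks tend to infinity uniformly, so eventually $\tilde\alpha_i(3)\ge\rho_i(3)/2$ there. Lemma 3.2 gives $\|\Delta_3\prod_{i\notin J}\tilde\alpha_i\|=O(\Lambda^{-1/2})$. Replacing $\tilde\alpha_i$ by $\rho_i$ for $i\in J$, one factor at a time, therefore costs $O(\Lambda^{-1/4}\sqrt T)=o(\sqrt T)$.

For $i\notin J$ let $X_i\sim\rho_i$ be independent, and set $g_i:=\tilde\alpha_i(X_i)/\rho_i(X_i)-1$. These variables are centered. By (5.2) and Lemma 3.4(ii), along a subsequence,
$$
T^{-1}\sum\mathrm Eg_i^2\to s^2\le1+O(\xi).
$$
For small blocks, $|g_i|=O(1/k_*)$. There are at most $np/\xi$ medium blocks. Hence
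$$
\sum\mathrm Eg_i^4=O(T/k_*^2)+O_\xi(Tp^2)=o(T^2).
$$
By Lyapunov's theorem, $T^{-1/2}\sum g_i\Rightarrow\mathcal N(0,s^2)$. The distance between $\prod_{i\notin J}\tilde\alpha_i$ and $\prod_{i\notin J}\rho_i$ is at most
$$
\tfrac12\mathrm E\Big|\prod(1+g_i)-1\Big|=\mathrm E\Big(1-\prod(1+g_i)\Big)_+ .\tag{5.4}
$$

If $\tau=0$, orthogonality gives $\prod(1+g_i)-1=\sum g_i+O_{L^2}(T)$. The variables $T^{-1/2}\sum g_i$ are bounded in $L^2$, so (5.4) equals $(s/\sqrt{2\pi}+o(1))\sqrt T$. Since $\pi>e$, this and (5.3) prove (5.1).

If $\tau>0$, the fourth-moment bound gives $\max|g_i|\to0$ and $\sum g_i^2\to s^2\tau$ in probability. Thus $\sum\log(1+g_i)\Rightarrow\mathcal N(-s^2\tau/2,s^2\tau)$, and (5.4) tends to $2\Phi(s\sqrt\tau/2)-1$, where $\Phi$ is the standard normal distribution function. Letting $\kappa\to\infty$ through the integers in the definition of $F_1$, the central limit theorem gives $F_1(\tau)\ge2\Phi(\sqrt\tau/2)-1$. This again proves (5.1).

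*Step 3: Poisson regime, $\tau=0$.* From now on $\Lambda$ is bounded. For fixed $\xi$ there are then boundedly many medium blocks. By (E2) and (E3), discarding them costs $O_\xi(p)=o(\sqrt T)$, and we do so.

Let $\lambda:=\sum\rho_i(3)$ and $\beta:=\sum\beta_i$, summing over small blocks. By (5.2) and Cauchy–Schwarz,
$$
\beta\le(1+O(\xi))\sqrt{\lambda T}\to0 .
$$
Interpolate by $\rho_i^s:=\rho_i-s\beta_i\Delta_3$, where $\beta_i:=0$ for singletons. Then
$$
\partial_s\prod_i\rho_i^s=-\sum_i\beta_i\,\Delta_3\prod_{l\ne i}\rho_l^s .
$$
With $r_l:=\rho_l^s(3)\le\xi^3$, expanding the exponential gives
$$
\big\|\rho_l^s-(\rho_l^s-r_l\Delta_3)e^{r_l\Delta_3}\big\|=O(\xi r_l).
$$
So $\prod_{l\ne i}\rho_l^s$ is within $O(\xi)$ of a probability with a factor $e^{\lambda'\Delta_3}$, where $|\lambda'-\lambda|\le\beta+\xi^3$.

Set $\phi(\lambda):=\max_j\pi_\lambda(j)$. By unimodality, $\|\Delta_3e^{\lambda\Delta_3}\|=2\phi(\lambda)$. Integrating over $s$,
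$$
d\Big(\prod\tilde\alpha_i,\prod\rho_i\Big)\le\beta\big(\phi(\lambda)+O(\xi)+o(1)\big)\le\big(\sqrt\lambda\,\phi(\lambda)+O(\xi)+o(1)\big)\sqrt T .
$$

It remains to recall that $\sqrt\lambda\,\phi(\lambda)\le(2e)^{-1/2}$. Indeed, $a_j:=\sup_\lambda\sqrt\lambda\,\pi_\lambda(j)$ is attained at $\lambda=j+\frac12$. We have $a_0=(2e)^{-1/2}$ and, by concavity,
$$
\log\frac{a_{j+1}}{a_j}=\int_{j+1/2}^{j+3/2}\log r\,dr-\log(j+1)\le0 .
$$
Together with (5.3), this proves (5.1).

*Step 4: Poisson regime, $\tau>0$.* All remaining blocks have $x_i\le\xi$. Apply Lemma 3.3 to the laws $\alpha_i$, with $\epsilon_i=1$ and $\omega_j=\xi/j!$. It shows that $\prod\alpha_i$ is within $O(\xi)$ of the Poisson process with intensity $\gamma(j):=\sum_i\alpha_i(j)$, $j\geq1$. If $\gamma(2)=0$, this process is pure dust, so assume $\gamma(2)>0$.

Let $n':=\sum k_i$, $\kappa:=\sum k_i(k_i-1)/n'$ and $\tau':=n'p^3/6\le T$. For $j\le3$ we have $\alpha_i(j)=(1+O(\xi))\binom{k_i}jp^j$. Using Jensen's inequality for $v$, we obtain
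$$
\gamma(3)\ge(1-O(\xi))\,\tau'v(\kappa),\qquad\frac{2\gamma(2)^2}{3\gamma(1)}=(1+O(\xi))\,\tau'\kappa^2 .\tag{5.5}
$$
Both $\gamma(3)$ and $\tau'\kappa^2\le\frac{p^3}6\sum k_i(k_i-1)^2$ are $O(\Lambda)$, hence bounded.

Set
$$
y:=\max\Big\{\frac{2\gamma(2)}{\gamma(1)},\frac{3\gamma(3)}{\gamma(2)}\Big\}=O(\xi).
$$
Take a Poisson number of boxes $\pi_y$, with mean chosen so that pairs have intensity $\gamma(2)$. These boxes produce singletons with intensity $2\gamma(2)/y\le\gamma(1)$, which we raise to $\gamma(1)$ by adding dust. The result is a Poisson process in $\mathcal Q$, whose intensity $\gamma'$ agrees with $\gamma$ at $j=1,2$ and satisfies
$$
\gamma'(3)=\max\Big\{\gamma(3),\frac{2\gamma(2)^2}{3\gamma(1)}\Big\}.
$$
Both $\gamma$ and $\gamma'$ have mass $O(\xi)$ on $\{j\ge4\}$. By (5.5) and (E4), the two processes are at distance at most
$$
d\big(\mathrm{Poi}(\tau'v(\kappa)),\mathrm{Poi}(\tau'\kappa^2)\big)+O(\xi).
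$$
These means are bounded, so replacing $\tau'$ by $\min\{\tau',\tau\}$ changes the distance by $o(1)$. Finally, $F_1$ is non-decreasing, by thinning. This proves (5.1). ∎

### 5.2. Lower bounds

When $\tau=0$, the distance may tend to zero arbitrarily fast. We therefore need an exact extremal property. Let $\mathrm U_N\in\mathcal K_m$ be the paintbox with $N$ equal boxes and no dust.

**Lemma 5.2.** *If $E\subset\{Y_{\ge3}=0\}$, then $\sup_{\mathrm Q\in\mathcal K_m}\mathrm Q(E)=\sup_N\mathrm U_N(E)$.*

*Proof.* Any paintbox is a limit of dust-free paintboxes with finitely many boxes: divide the dust and the tail into many small boxes. So fix the number of boxes, allowing empty ones. Among the maximizers of $\psi_m(\mathbf x)(E)$, choose one with the fewest positive coordinates.

Suppose that two positive coordinates $x_1,x_2$ differ. As a function of these two, $\psi_m(\mathbf x)(E)$ is a symmetric polynomial with non-negative coefficients and degree at most two in each variable. For fixed $x_1+x_2$, it is therefore a polynomial of degree at most two in $w=x_1x_2$. Its coefficient of $w^2$ is that of $x_1^2x_2^2$, so it is convex on $[0,(x_1+x_2)^2/4]$.

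It has an interior maximum, hence it is constant. Thus $w=0$ also gives a maximizer, which contradicts minimality. ∎

**Proposition 5.3.** *The lower bound in Theorem 3(i) holds for $\tau=0$.*

*Proof.* *Step 1: The test.* Let
$$
E:=\{Y_{\ge3}=0,\ Y_2\ge\sqrt{3m}/2\}.
$$
Suppose that $m^3/(6N^2)\to\lambda\in[0,\infty]$. By (E5), and by Markov's inequality if $\lambda=0$:

- $\mathrm U_N(E)\to0$ if $\lambda<\frac12$;
- $\mathrm U_N(E)\to e^{-\lambda}$ if $\lambda>\frac12$;
- $\limsup\mathrm U_N(E)\le e^{-1/2}$ if $\lambda=\frac12$.

For each large $m$ choose $N$ maximizing $\mathrm U_N(E)$. This is possible because $\mathrm U_N(E)\to0$ as $N\to\infty$ with $m$ fixed. The three cases force
$$
N\sim m^{3/2}/\sqrt3,\qquad\mathrm U_N(E)\to e^{-1/2}.
$$
By Lemma 5.2, $\mathrm Q(E)\le\mathrm U_N(E)$ for all $\mathrm Q\in\mathcal K_m$.

*Step 2: The population.* Fix $\xi\in(0,1)$ and set $k:=\lceil n/((1-\xi)N)\rceil\to\infty$. Let $R$ have the law $\mathrm{Bin}(N,1-1/k)$ reweighted by $(Rk)^{\underline m}$. Let $\mathrm P$ be the law of a sample of size $m$ from $R$ blocks of size $k$.

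The reweighting cancels the denominator in the formula for sampling without replacement. Hence a given set partition of the $m$ draws, with block sizes $b_1,\dots,b_\ell$, has probability proportional to
$$
N^{\underline\ell}\Big(1-\frac1k\Big)^\ell\prod_{i=1}^\ell k^{\underline{b_i}}=N^{\underline\ell}(k-1)^m\,W,\qquad W:=\prod_{i=1}^\ell\frac{(k-1)^{\underline{b_i-1}}}{(k-1)^{b_i-1}} .
$$
That is, $\mathrm P=W\,\mathrm U_N/\mathrm E_{\mathrm U_N}[W]$.

We have $W=1$ on $E$, and $0\le W\le(1-\frac1{k-1})^{Y_{\ge3}}$ everywhere. Under $\mathrm U_N$, $Y_{\ge3}\Rightarrow\mathrm{Poi}(\frac12)$, so Fatou's lemma gives $\liminf k(1-\mathrm E_{\mathrm U_N}[W])\ge\frac12$. Therefore
$$
\mathrm P(E)-\mathrm U_N(E)\ge\mathrm U_N(E)\big(1-\mathrm E_{\mathrm U_N}[W]\big)\ge\frac{e^{-1/2}-o(1)}{2k}.
$$

*Step 3: Conclusion.* Before reweighting, $N-R\sim\mathrm{Bin}(N,1/k)$. Its second factorial moment shows that $\{R<(1-\xi)N\}$ has probability $O((\xi k)^{-2})=o(1/k)$. The weight is non-decreasing in $R$, so the same bound holds after reweighting.

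Conditioning on the complementary event thus changes $\mathrm P$ by $o(1/k)$. It also ensures that the population has at least $n$ elements, so the conditioned law has the form $\sigma_{m,n}\mathrm P_n$. Consequently,
$$
\delta_1(m,n)\ge(1-\xi-o(1))\frac{N}{2\sqrt e\;n}=(1-\xi-o(1))\frac{m^{3/2}}{\sqrt{12e}\;n}.
$$
Let $\xi\to0$. ∎

**Proposition 5.4.** *The lower bounds in Theorem 3(i) hold for $\tau>0$.*

*Proof.* Let $\tau<\infty$ and fix $\kappa>0$. Take a population with blocks of sizes $\lfloor\kappa\rfloor+1$ and $\lfloor\kappa\rfloor+2$, together with boundedly many singletons, such that $n^{-1}\sum k_i(k_i-1)\to\kappa$. Set $p:=(m-m^{2/3})/n$ and $r:=\kappa np^2/2\to\infty$. Fix $j\in\mathbb N_0$ and $\xi\in(0,\frac12)$, and let
$$
E:=\{Y_2\ge(1-\xi)r,\ Y_{\ge3}\le j\}.
$$
By Chebyshev's inequality and (E1), $\mathrm P^p(E)\to G_j(\tau v(\kappa))$.

Consider any sequence of Poisson paintboxes $\mathrm Q$, of total intensity $np$ and with boxes $y_i$, along which $\mathrm Q(E)$ stays bounded away from zero. Both $Y_2$ and $Y_{\ge3}$ are sums of independent indicators. Chebyshev's inequality shows first that $\mathrm E_{\mathrm Q}Y_{\ge3}$ is bounded. So only boundedly many boxes have $y_i>\xi$. A second application then shows that eventually
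$$
\frac12\sum_{y_i\le\xi}y_i^2\ge(1-2\xi)r .
$$
By Cauchy–Schwarz,
$$
\sum_{y_i\le\xi}\mathrm P[\mathrm{Poi}(y_i)\ge3]\ge\frac{e^{-\xi}}6\sum_{y_i\le\xi}y_i^3\ge e^{-\xi}(1-2\xi)^2\kappa^2\,\frac{np^3}6 .
$$
Applying (E1) to these boxes, we conclude that
$$
\limsup\ \sup_{\mathrm Q}\mathrm Q(E)\le G_j\big(e^{-\xi}(1-2\xi)^2\tau\kappa^2\big)+\xi^3 .
$$
Lemma 3.1(ii), followed by $\xi\to0$, gives $\liminf\delta_1\ge G_j(\tau v(\kappa))-G_j(\tau\kappa^2)$. By (E4), the supremum of the right-hand side over $j$ and $\kappa$ is $F_1(\tau)$.

Choosing $\kappa=1$ gives $F_1(\tau)\ge1-e^{-\tau}$. The case $\tau=\infty$ now follows from the monotonicity in $n$ in (2.1). ∎

## 6. The polychromatic case

In this section $q\ge2$. We prove Theorem 3(ii), and then Theorem 2.

### 6.1. Below the threshold

**Proposition 6.1.** *For all $m\le n$,*
$$
\delta_q(m,n)\ge\frac1q\Big(1-\exp\Big(-\frac{(q-1)\binom m2}{n+q-1}\Big)\Big).
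$$

*Proof.* By (2.1) we may replace $n$ by $n':=q\lceil n/q\rceil$. Take $n'/q$ blocks of type $(1,\dots,1)$, and let $\mathrm P$ be the law of the sample. Let $B:=\{Y_{\ge2}\ge1\}$, and let $E$ be the event that no block contains two elements of the same color.

In a paintbox, condition on the boxes of all draws. Two draws in the same box have different colors with probability $1-\sum_cu_c^2\le1-1/q$, where $\mathbf u$ is the color distribution of that box. Hence the function
$$
f:=\mathbf 1_B\,(\mathbf 1_E-1+1/q)
$$
has non-positive mean under every $\mathrm Q\in\mathcal K_m$. Its oscillation is at most one, and $\mathrm E_{\mathrm P}f=\mathrm P(B)/q$. Finally,
$$
1-\mathrm P(B)=\prod_{r<m}\Big(1-\frac{(q-1)r}{n'-r}\Big)_+\le\exp\Big(-\frac{(q-1)\binom m2}{n'}\Big).\qquad∎
$$

Theorem 1 and Proposition 6.1 together prove Theorem 3(ii) for $t=0$.

### 6.2. The critical window and beyond

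**Proposition 6.2.** *Theorem 3(ii) holds for $t>0$.*

*Proof.* Assume first that $t<\infty$. Suppose that $p\sim m/n$ and that the blocks have bounded size. Then the intensity $\gamma:=\sum_i\alpha_i$ has mass $O(np^3)=o(1)$ on types of size at least three. On types of size two it is, up to a factor $1+O(p)$, the intensity of $\Pi(\frac{np^2}2M_n)$, where
$$
M_n:=\frac1n\sum_i\big(\mathbf a_i\mathbf a_i^\top-\operatorname{diag}\mathbf a_i\big).
$$
By Lemma 3.3 with $\epsilon_i=1$, if $M_n\to M$, then
$$
d\Big(\prod_i\alpha_i,\ \Pi(tM)\exp\sum_c\gamma(\mathbf e_c)\Delta_{\mathbf e_c}\Big)\to0 .\tag{6.1}
$$

*Step 1: Lower bound.* Fix $M\in\mathcal M$, and choose populations with bounded blocks such that $M_n\to M$. Set $p:=(m-m^{2/3})/n$, and erase all singletons from the samples. By (6.1), $\mathrm P^p$ then converges to $\Pi(tM)$.

Consider a Poisson box $y\mathbf u$. After erasing singletons and restricting to $\{Y_{\ge3}=0\}$, it contributes the sub-probability
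$$
e^{-y}(1+y)+\tfrac12y^2e^{-y}Z,\qquad Z:=\sum_{c,c'}u_cu_{c'}z_{\mathbf e_c+\mathbf e_{c'}} .
$$
Let
$$
s:=y-\log(1+y)=\int_0^y\frac{r\,dr}{1+r}\ge\frac{y^2}{2(1+y)} .
$$
The sub-probability above is dominated by $e^{-s}(1+sZ)\le e^{s(Z-1)}=\Pi(s\mathbf u\mathbf u^\top)$. Now multiply over the boxes and mix. For each $\mathrm Q\in\mathcal Q$, its erased version $\mathrm Q'$ is dominated on $\{Y_{\ge3}=0\}$ by some $\int\Pi(\Gamma)\,d\zeta$. Since $\Pi(tM)$ is carried by this event,
$$
d(\Pi(tM),\mathrm Q')=\sum\big(\Pi(tM)-\mathrm Q'\big)_+\ge d\Big(\Pi(tM),\int\Pi(\Gamma)\,d\zeta\Big).
$$
Lemma 3.1(ii) now gives $\liminf\delta_q\ge F_q(t)$.

*Step 2: Upper bound.* Take any sequence of populations, set $p:=(m+m^{2/3})/n$, and fix $L$. At most $n/L$ blocks have size larger than $L$. By (E2), each of them has relative entropy at most $2qp^2$ with respect to the box $\pi_{p\mathbf a_i}$. By (E3), discarding them costs $O(L^{-1/2})$.

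Form $M_n$ and $\gamma$ from the remaining blocks. Since $0\in\mathcal M$, the matrices $M_n$ lie in a fixed polytope contained in $\mathcal M$. Along a subsequence, $M_n\to M\in\mathcal M$, and (6.1) holds.

Let $S$ be the set of colors whose row in $M$ is non-zero. If $n_c$ remaining elements have color $c$, then row $c$ of $M_n$ has sum at most $Ln_c/n$. Hence
$$
\gamma(\mathbf e_c)\ge n_c\,p(1-p)^L\to\infty\qquad\text{for }c\in S .
$$

Fix $\xi>0$, and choose a finitely supported $\zeta$ with $d(\Pi(tM),\int\Pi(\Gamma)\,d\zeta)\le F_q(t)+\xi$. Deleting blocks that contain a color outside $S$ fixes $\Pi(tM)$, preserves complete positivity, and does not increase distances. So we may assume that each $\Gamma$ in the support of $\zeta$ is a finite sum $\sum_l\lambda_l\mathbf u_l\mathbf u_l^\top$, with probability vectors $\mathbf u_l$ on $S$.

Given such a $\Gamma$ and $y>0$, take a $\mathrm{Poi}(2\lambda_l/y^2)$ number of boxes $y\mathbf u_l$ for each $l$. Their blocks form a Poisson process with three properties:

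- its pairs have law $\Pi(e^{-y}\Gamma)$;
- its larger blocks have total intensity $O(y)$;
- its singleton intensities do not depend on $n$ and vanish outside $S$.

For large $n$ we can therefore add dust so that the singleton intensities equal $\gamma(\mathbf e_c)$. Mixing over $\zeta$ and using (6.1),
$$
\limsup d(\mathrm P^p,\mathcal Q)\le F_q(t)+\xi+O(y)+O(L^{-1/2}).
$$
Let $y\to0$, then $\xi\to0$, then $L\to\infty$. Lemma 3.1(i) gives $\limsup\delta_q\le F_q(t)$.

*Step 3: The case $t=\infty$.* Let $M\in\mathcal M$ be the matrix of the type $(1,\dots,1)$. Under $\Pi(tM)$ there are $\mathrm{Poi}((q-1)t)$ blocks, each with two distinct colors. Under $\Pi(\Gamma)$ with $\Gamma\in\mathcal C$, given their number, the blocks are independent, and each has two distinct colors with probability at most $1-1/q$. Thus, for every $r$,
$$
F_q(t)\ge\mathrm P\big[\mathrm{Poi}((q-1)t)\ge r\big]-(1-1/q)^r .
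$$
Hence $F_q(t)\to1$ as $t\to\infty$, and (2.1) concludes the proof. ∎

### 6.3. Proof of Theorem 2

The upper bounds are Theorem 1 for $q=1$ and (1.1) for $q\ge2$. The lower bound for $q\ge2$ follows from Proposition 6.1 with two colors and from (2.1).

Let $q=1$ and consider first $m=3$. Every paintbox gives the partition $2+1$ probability $3\sum_{i\geq1}x_i^2(1-x_i)\le\frac34$. A population of two blocks of size $k=\lceil n/2\rceil$ gives it probability $\frac34+\frac3{4(2k-1)}$. By (2.1),
$$
\delta_1(m,n)\ge\frac3{4n},\qquad 3\le m\le n .
$$
Suppose that $\delta_1(m,n)/\min\{1,m^{3/2}/n\}\to0$ along some sequence. The last bound forces $m\to\infty$. Along a subsequence $m^3/(6n^2)$ converges in $[0,\infty]$. This contradicts Theorem 3(i), because $F_1(\tau)\ge1-e^{-\tau}>0$ for $\tau>0$. ∎
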